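\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{KM}{Theorem (Klartag--Milman)}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Gaussian marginals of $2$-convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klartag and Milman showed that most one-dimensional marginals of a
$2$-convex body in L\"owner's position are approximately Gaussian. We
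give a short proof of their theorem, which quotes only the
Brunn--Minkowski inequality and concentration on the sphere. The
exponent in the rate, originally obtained by compactness, becomes
explicit: it may be taken to be one third of the $2$-convexity constant.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the central limit theorem for
$2$-convex bodies from \cite{KM}. Let $K \subset \Real^n$ be a
centrally-symmetric convex body, with associated norm $\norm{\cdot}_K$.
It is called \emph{$2$-convex with constant $\alpha>0$} when its modulus
of convexity satisfies $\delta_K(\eps) \geq \alpha \eps^2$, that is,
when:
\begin{equation} \label{eq:def}
\norm{\frac{x+y}{2}}_K \leq 1 - \alpha \norm{x-y}_K^2
\qquad \text{for all } x,y \in K .
\end{equation}
Taking $y=-x$ on the boundary shows that $\alpha \leq 1/4$. The body is
in \emph{L\"owner's position} if the ellipsoid of least volume
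containing it is a centered Euclidean ball.

Let $X$ be uniformly distributed in $K$, and let $\gamma$ be a standard
Gaussian variable. For $\theta \in S^{n-1}$ put:
\begin{equation} \label{eq:H}
\rho = \frac{\EE |X|}{\sqrt{n}} , \qquad
H(\theta) = \sup_{t>0} \Big| \PP\big(|\scalar{X,\theta}| \leq t\big)
- \PP\big(\rho|\gamma| \leq t\big) \Big| .
\end{equation}
With $\sigma$ denoting the uniform probability measure on $S^{n-1}$,
the result in question \cite[Theorem 5.5]{KM} is the following.

\begin{KM}
For each $\alpha$ there is a $\lambda = \lambda(\alpha) > 0$ with the
following property. If $K \subset \Real^n$ is $2$-convex with constant
$\alpha$, has volume $1$ and is in L\"owner's position, then for
$0<\delta<c$:
\[
\sigma \set{ \theta \; ; \; H(\theta) \leq \delta + 4 \epsilon +
\frac{c_1}{\sqrt{n}} } \geq 1 - n^{5/2}
\exp\brac{-c_2 \alpha \lambda^2 n^{2\lambda} \delta^2},
\]
where $\epsilon = C \sqrt{\log n}\, \alpha^{-1/2} \lambda^{-1}
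n^{-\lambda}$.
\end{KM}

We prove it in a stronger form.

\begin{thm} \label{thm:main}
Let $K \subset \Real^n$ be $2$-convex with constant $\alpha$, of volume
$1$ and in L\"owner's position, and set $\lambda = \alpha/3$. Then for
every $\delta>0$:
\[
\sigma \set{ \theta \; ; \; H(\theta) \leq \delta +
C \alpha^{-1/6} n^{-\lambda} } \geq 1 -
\exp\brac{-c\, \alpha^{1/3} n^{2\lambda} \delta^2} .
\]
\end{thm}

This contains the previous statement, with $\lambda = \alpha/3$. Indeed,
$\alpha^{1/3} \geq \alpha \lambda^2$, and $\alpha^{-1/6} \leq 2
\sqrt{\log n}\, \alpha^{-1/2} \lambda^{-1}$ for $n \geq 2$. For $n=1$
both statements are trivial, as $H \leq 1$, so we assume from now on
that $n \geq 2$.

\medskip

The original proof has three parts: a bound on the diameter of $K$, the
concentration inequality of Gromov and Milman \cite{GM}, and a passage
from a thin shell to Gaussian marginals. We keep this plan, and the
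short proof of the second part from \cite{ABV}. The other two parts are
replaced.

The diameter is bounded in \cite[Section 4]{KM} through the theory of
type. That argument uses duality with $2$-smooth spaces, the Rademacher
projection, the Maurey--Pisier theorem together with a compactness
argument, Tomczak-Jaegermann's theorem on computing type with $n$
vectors, and an inequality between the diameter and the type $2$
constant. We instead estimate one determinant from both sides, and
obtain:

\begin{prop} \label{prop:diam}
Let $K \subset \Real^n$ be $2$-convex with constant $\alpha$, of volume
$1$ and in L\"owner's position. Then $|x| \leq 4 n^{1-\alpha}$ for all
$x \in K$.
\end{prop}

The ingredients here are old. Choosing signs in blocks goes back to the
work of James \cite{James} and Giesy \cite{Giesy} on uniformly
non-square and $B$-convex spaces. The comparison of signed sums with
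volume is the standard lower bound in vector balancing (see Banaszczyk
\cite{Ban}), and the opposite estimate is the Dvoretzky--Rogers lemma
\cite{DR}.

The passage to marginals, which originates with Sudakov \cite{Sud}, is
quoted in \cite{KM} from \cite{Mil}, where the argument of Anttila, Ball
and Perissinaki \cite{ABP} is extended to non-isotropic bodies. There
one approximates the average marginal, shows that the measure of a slab
is the reciprocal of a norm, truncates this norm, and takes a union
bound over a net of slab widths. We work with the $L_2$ distance between
distribution functions, whose square is a combination of three first
moments. This is the ``energy distance'' of statistics (e.g. \cite{BF}).
Its spherical average was used to study marginals by Bobkov, Chistyakov
and G\"otze \cite{BCG}, and Klartag \cite[Lemma 2.1]{K26} uses precisely
the identity (\ref{eq:energy}) below for that purpose. What we add is
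that the same identity exhibits the squared distance as a difference of
norms in $\theta$. A single application of concentration on the sphere
then finishes the proof. The price is a cube root, which accounts for
the $3$ in $\lambda = \alpha/3$. We do not improve the rates given in
\cite{Mil} for special classes of bodies or for other positions.

\medskip

In \emph{isotropic} position, Gaussian marginals are now known to exist
for all convex bodies \cite{K07}, with the optimal rate \cite{K26}, and
the thin-shell and KLS conjectures have been proved (see
\cite{KL,BKL}). None of this is used here. Nor does Theorem
\ref{thm:main} extend to all convex bodies: see Remark
\ref{rem:cylinder}.

\medskip

Section 2 contains a variance estimate for $2$-convex bodies.
Proposition \ref{prop:diam} is proved in Section 3, and Theorem
\ref{thm:main} in Section 4. The remarks are not needed for the proofs.
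The letters $c, C, c_1, \ldots$ stand for positive universal constants,
not necessarily the same at each occurrence. We write $|\cdot|$ both for
the Euclidean norm and for volume, and $D_n$ for the Euclidean unit
ball. Recall that $c \leq |\sqrt{n} D_n|^{1/n} \leq C$.

\section{Volumetric properties}

In this section $X$ is uniform in a centrally-symmetric convex body $K$
of volume $1$, in any position. A ball of radius $c\sqrt{n}$ has volume
at most $1/2$, so $\PP(|X| \geq c \sqrt{n}) \geq 1/2$, and hence:
\begin{equation} \label{eq:mean}
\EE |X| \geq \frac{c}{2} \sqrt{n} .
\end{equation}
The next lemma is a form of the Gromov--Milman inequality \cite{GM}. The
proof is that of Arias-de-Reyna, Ball and Villa \cite{ABV}.

\begin{lem} \label{lem:var}
Suppose that $K$ is $2$-convex with constant $\alpha$, and that
$|f(x)-f(y)| \leq L \norm{x-y}_K$ for all $x,y \in K$. Then:
\[
\Var f(X) \leq \frac{2L^2}{\alpha n} .
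\]
\end{lem}

\begin{proof}
We may assume that $L=1$ and that $0$ is a median of $f(X)$. For $t>0$,
let $A = \set{x \in K ; f(x) \leq 0}$ and $B = \set{x \in K ; f(x) \geq
t}$. If $B$ is non-empty, then $(A+B)/2 \subset (1-\alpha t^2) K$ by
(\ref{eq:def}), and the Brunn--Minkowski inequality gives:
\[
\sqrt{|A| |B|} \leq \abs{\frac{A+B}{2}} \leq e^{-\alpha n t^2} .
\]
As $|A| \geq 1/2$, we get $|B| \leq 2 e^{-2\alpha n t^2}$. The same
holds for $-f$, so:
\[
\Var f(X) \leq \EE f(X)^2 \leq \int_0^\infty 8 t e^{-2 \alpha n t^2} dt
= \frac{2}{\alpha n} . \qedhere
\]
\end{proof}

\begin{rem}
The results on the isotropic and John positions stated in the
introduction of \cite{KM} follow from the case of linear $f$. With
$h_K(\theta) = \max_{x \in K} \scalar{x,\theta}$, this case reads:
\[
\EE \scalar{X,\theta}^2 \leq \frac{2 h_K(\theta)^2}{\alpha n} .
\]
If $K$ is isotropic, the left side equals $L_K^2$ for all $\theta \in
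S^{n-1}$, so $K \supset \sqrt{\alpha n/2}\, L_K D_n$. Here $L_K \geq c$
by (\ref{eq:mean}), and comparing volumes gives Schmuckenschl\"ager's
bound $L_K \leq C/\sqrt{\alpha}$ \cite{Sch}. This is essentially the
argument of \cite[Section 2]{KM}.

If instead $r D_n$ is the ellipsoid of maximal volume in $K$, then John's
theorem provides unit vectors $u_i$ and weights $a_i>0$ with $h_K(u_i) =
r$ and $\sum a_i u_i \otimes u_i = Id$. Since $\sum a_i = n$ and $r \leq
C \sqrt{n}$:
\[
\EE |X|^2 = \sum a_i \, \EE \scalar{X,u_i}^2 \leq \frac{2r^2}{\alpha}
\leq \frac{C n}{\alpha} .
\]
This improves the bound $Cn/\alpha^2$ of \cite[Proposition 1.4]{KM}.
\end{rem}

\section{L\"owner's position of $2$-convex bodies}

We estimate the largest determinant of $n$ points of $K$. The upper
bound comes from $2$-convexity, and the lower bound from the position.

\begin{lem} \label{lem:upper}
Let $K \subset \Real^n$ be $2$-convex with constant $\alpha$ and of
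volume $1$. Then for all $x_1,\ldots,x_n \in K$:
\[
|\det(x_1,\ldots,x_n)|^{1/n} \leq 2 n^{1-\alpha} .
\]
\end{lem}

\begin{proof}
Let $x,y \in K$. By (\ref{eq:def}), either $\norm{x-y}_K \leq 1$ or
$\norm{x+y}_K \leq 2(1-\alpha)$. Since $1 - \alpha \leq 2^{-\alpha}$,
one of the vectors $x \pm y$ lies in $2^{1-\alpha} K$. By induction, any
$2^k$ vectors of $K$ have a signed sum in $2^{k(1-\alpha)} K$: choose
signs in each half, and then add or subtract the two resulting sums.
Take $n \leq 2^k < 2n$ and pad with zeros. We find that any $n$ vectors
of $K$ have a signed sum in $rK$, where $r = 2n^{1-\alpha}$.

Let $T$ be the matrix with columns $x_1,\ldots,x_n$, which we may assume
is invertible. For $t \in [-1,1]^n$ the vectors $t_i x_i$ belong to $K$,
so some point $(\pm t_1,\ldots,\pm t_n)$ lies in $S = T^{-1}(rK)$. Thus
the $2^n$ images of $S$ under changes of sign of the coordinates cover
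the cube $[-1,1]^n$, whose volume is $2^n$. Therefore $1 \leq |S| = r^n /
|\det T|$.
\end{proof}

The lower bound is due to Dvoretzky and Rogers \cite{DR}. We include a
proof.

\begin{lem} \label{lem:lower}
Let $K \subset \Real^n$ be a centrally-symmetric convex body, and let
$R D_n$ be the ellipsoid of least volume containing it. Then there are
$x_1,\ldots,x_n \in K$ with:
\[
|\det(x_1,\ldots,x_n)|^{1/n} \geq R / \sqrt{e} .
\]
\end{lem}

\begin{proof}
Rescale so that $R=1$. Let $P$ be an orthogonal projection of rank $j
\geq 1$, and let $d = \max_{x \in K} |Px|$. For $0<t<1$, the body $K$ is
contained in the ellipsoid $\set{x ; (1-t) |x|^2 + t |Px|^2/d^2 \leq
1}$. The volume of this ellipsoid is at least $|D_n|$, so:
\[
1 \geq \det \brac{(1-t) Id + t P / d^2} = 1 + t \brac{j/d^2 - n} +
O(t^2) .
\]
Letting $t \to 0$ gives $d \geq \sqrt{j/n}$. Hence we may choose
$x_1,\ldots,x_n \in K$ successively, with $x_k$ at distance at least
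$\sqrt{(n-k+1)/n}$ from the span of its predecessors. The product of
these distances is $|\det(x_1,\ldots,x_n)|$, and it is at least
$\sqrt{n!/n^n} \geq e^{-n/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diam}]
By Lemmas \ref{lem:upper} and \ref{lem:lower}, the radius of the
L\"owner ball satisfies $R \leq 2 \sqrt{e}\, n^{1-\alpha} \leq 4
n^{1-\alpha}$.
\end{proof}

\begin{rem}
The gain $\alpha$ in the exponent is optimal up to a constant factor.
For $1<p\leq 2$, the ball of $\ell_p^n$ is in L\"owner's position and is
$2$-convex with constant $c(p-1)$. When normalized to have volume $1$,
its circumradius is of order $n^{1-(p-1)/p}$.
\end{rem}

\section{Gaussian marginals}

The remaining step involves no convexity. The definitions (\ref{eq:H})
make sense for any random vector with $0 < \EE|X| < \infty$, and $H$ is
unchanged when $X$ is dilated. We use concentration on the sphere in its
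standard form (e.g. \cite{Led}): if $f : S^{n-1} \to \Real$ is
$L$-Lipschitz for the Euclidean distance, then for all $u \geq 0$:
\begin{equation} \label{eq:levy}
\sigma \set{ \theta \; ; \; f(\theta) > \int_{S^{n-1}} f \, d\sigma +
\frac{C L u}{\sqrt{n}} } \leq e^{-u^2} .
\end{equation}

\begin{prop} \label{prop:marginals}
Let $X$ be a random vector in $\Real^n$ with $\EE X = 0$ and $0 < \EE
|X|^2 < \infty$. Let $s>0$, and suppose that $\Var f(X) \leq s^2$ for
every $f : \Real^n \to \Real$ which is $1$-Lipschitz for the Euclidean
distance. Then for all $u \geq 0$:
\[
\sigma \set{ \theta \; ; \; H(\theta)^3 > C (1+u) \frac{s}{\EE |X|} }
\leq e^{-u^2} .
\]
\end{prop}

\begin{proof}
Rescale so that $\EE|X| = \sqrt{n}$, that is, $\rho=1$. Applying the
hypothesis to the coordinates gives $n \leq \EE |X|^2 \leq n s^2$, so $s
\geq 1$. Let $X'$ be a copy of $X$ and let $Y,Y'$ be standard Gaussian
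vectors in $\Real^n$, all four being independent. Write $F_\theta$ and
$\Phi$ for the distribution functions of $\scalar{X,\theta}$ and
$\gamma$, and set:
\[
\Delta(\theta) = 2 \int_{\Real} (F_\theta(t) - \Phi(t))^2 dt .
\]

This quantity controls $H$. Indeed, let $h = |F_\theta(t_0) -
\Phi(t_0)|$ for some $t_0$. Since $F_\theta$ is non-decreasing and
$\Phi$ is $1$-Lipschitz, we have $|F_\theta(t) - \Phi(t)| \geq h -
|t-t_0|$ on one of the two half-lines with endpoint $t_0$. Hence
$\Delta(\theta) \geq 2h^3/3$. As $H(\theta) \leq 2 \sup |F_\theta -
\Phi|$, it follows that:
\begin{equation} \label{eq:cube}
H(\theta)^3 \leq 12 \Delta(\theta) .
\end{equation}

If $U,V$ are independent with distribution functions $F,G$, then
integrating the probability that $t$ lies between them gives $\EE|U-V| =
\int (F + G - 2FG) \, dt$. Using this three times:
\begin{equation} \label{eq:energy}
\Delta(\theta) = 2 \EE |\scalar{X-Y,\theta}| - \EE
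|\scalar{X-X',\theta}| - \EE |\scalar{Y-Y',\theta}| .
\end{equation}
We read off from (\ref{eq:energy}) both the Lipschitz constant of
$\Delta$ and its mean.

\emph{The Lipschitz constant.} The first two expectations are seminorms
in $\theta$. Each is at most $\sqrt{2} s$ on the sphere, by
Cauchy--Schwarz and because $\EE \scalar{X,\theta}^2 \leq s^2$ and $s
\geq 1$. The third is constant on the sphere. Thus $\Delta$ is
$5s$-Lipschitz.

\emph{The mean.} We have $\int |\scalar{x,\theta}| \, d\sigma(\theta) =
\kappa_n |x|$ with $\kappa_n \leq 1/\sqrt{n}$, so:
\[
\int_{S^{n-1}} \Delta \, d\sigma = \kappa_n \big( 2 \EE|X-Y| -
\EE|X-X'| - \EE|Y-Y'| \big) .
\]
We compare each of the three terms with $\sqrt{2n}$. First, $\EE|X|^2
\leq n + s^2$, and therefore:
\[
\EE|X-Y| \leq \sqrt{2n+s^2} \leq \sqrt{2n} + s .
\]
Next, fix $x \in \Real^n$. The variance of $|X-x|$ is at most $s^2$,
while $\EE|X-x|^2 \geq n + |x|^2$, so:
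\[
\EE|X-x| \geq \sqrt{n+|x|^2} - s \geq \frac{\sqrt{n} + |x|}{\sqrt{2}} -
s .
\]
Averaging over $x = X'$ gives $\EE|X-X'| \geq \sqrt{2n} - s$. Finally,
$\EE(|Y|-\sqrt{n})^2 \leq \EE(|Y|^2-n)^2/n = 2$, whence $\EE|Y-Y'| =
\sqrt{2}\, \EE|Y| \geq \sqrt{2n} - 2s$. Altogether, $\int \Delta \,
d\sigma \leq 5s/\sqrt{n}$.

By (\ref{eq:levy}), $\Delta \leq C(1+u)s/\sqrt{n}$ outside a set of
measure at most $e^{-u^2}$, and (\ref{eq:cube}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:diam}, $|x| \leq 4 n^{1-\alpha} \norm{x}_K$ for
all $x$. Lemma \ref{lem:var} therefore shows that the hypothesis of
Proposition \ref{prop:marginals} holds with $s = 6 \alpha^{-1/2}
n^{1/2-\alpha}$. By (\ref{eq:mean}), $s / \EE|X| \leq C \alpha^{-1/2}
n^{-\alpha}$. Taking cube roots, and using $(1+u)^{1/3} \leq 1+u$:
\[
\sigma \set{ \theta \; ; \; H(\theta) > C_1 (1+u) \alpha^{-1/6}
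n^{-\alpha/3} } \leq e^{-u^2} .
\]
The choice $u = \delta \alpha^{1/6} n^{\alpha/3} / C_1$ gives the
theorem.
\end{proof}

We close with two comments on the statement.

\begin{rem}
As is well known (see \cite[Section 1]{Mil}), a bound on $H$ yields one
in total variation. Here is a quick argument. Rescale so that $\rho=1$,
and let $g$ and $\phi$ be the densities of $\scalar{X,\theta}$ and
$\gamma$. By Brunn--Minkowski, $g$ is even and non-increasing on
$[0,\infty)$. So for $t \geq 0$ and $h>0$:
\[
g(t) \geq \frac{1}{h} \int_t^{t+h} g \geq \phi(t) - h -
\frac{H(\theta)}{h} .
\]
Optimizing over $h$ gives $(\phi-g)_+ \leq \min(\phi, 2\sqrt{H(\theta)})
\leq \sqrt{2\phi}\, H(\theta)^{1/4}$. Hence $\int |g-\phi| = 2 \int
(\phi-g)_+ \leq C H(\theta)^{1/4}$.
\end{rem}

\begin{rem} \label{rem:cylinder}
L\"owner's position alone does not force most marginals to be Gaussian.
Let $B_1^{n-1}$ be the unit ball of $\ell_1^{n-1}$, and let $X$ be
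uniform in:
\[
K = \sqrt{1-1/n}\; B_1^{n-1} \times [-n^{-1/2},n^{-1/2}] .
\]
The vertices of $K$ lie on $S^{n-1}$ and their uniform measure has
covariance $Id/n$, so $K$ is in L\"owner's position by John's criterion.
Direct computation gives $\EE|X|^2 \leq 3/n$, so $\rho \leq \sqrt{3}/n$.
The last coordinate of $X$ is uniform on an interval and independent of
the others. Hence the characteristic function of
$\scalar{X,\theta}/\rho$ vanishes at $\pi \rho \sqrt{n} / |\theta_n|$.
When $|\theta_n| \geq 1/(2\sqrt{n})$, this point is at most $2\pi
\sqrt{3}$, and L\'evy's continuity theorem forces $H(\theta) \geq c$.
These directions have measure at least $c$ in every dimension.
\end{rem}

\end{document}
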